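\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}

\renewcommand{\arraystretch}{1.3}

\title{The length of real algebraic groups: a short proof}
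\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

The length of a connected real algebraic group $G$ is the largest number of steps in a chain of connected real subgroups of $G$. Sercombe found a formula for the length of a reductive group $G$ by working through the classification of maximal connected subgroups of the simple real groups. We prove his formula by a short uniform argument that uses no classification. Borel's fixed point theorem moves a longest chain of Lie subalgebras to a position where its steps can be counted against a minimal parabolic subalgebra.

\section{Introduction}

Let $G$ be a Zariski-connected linear algebraic group defined over $\R$. By a \textit{real subgroup} we mean a Zariski-closed subgroup defined over $\R$. The \textit{length} $l(G)$ is the largest $t$ for which there is a strictly decreasing chain $G=G_0>G_1>\dots>G_t=1$ of connected real subgroups. A longest chain cannot be refined, so one gets the same number by allowing only unrefinable chains.

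Length was first studied for finite groups, for instance in \cite{CST} and \cite{ST}. Burness, Liebeck and Shalev computed it for algebraic groups over algebraically closed fields \cite{BLS} and for compact Lie groups \cite{BLS1}. Sercombe \cite{Se} then expressed the length of any reductive real group in terms of the length of its anisotropic kernel, which is compact. The purpose of this paper is to give a simpler proof of that theorem. The separate results of \cite{Se} on depth are not considered here.

From now on $G$ is reductive, with derived subgroup $G'$ and complexification $G(\C)$. We write $r(G)$ for its rank and $r_{\R}(G)$ for its real rank. Fix a maximal $\R$-split torus $S$ of $G$, and let $\Phi$ be the root system of $G$ relative to a maximal real torus containing $S$. The roots that are trivial on $S$ form the root system $\Phi_0$ of the \textit{anisotropic kernel} $C_G(S)'$. Let $\Phi^+$ and $\Phi_0^+$ be positive systems in $\Phi$ and $\Phi_0$. Finally, fix a minimal real parabolic subgroup $P=C_G(S)\ltimes U$ of $G$, where $U$ is the unipotent radical of $P$.

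\begin{thm}[\textbf{Sercombe}, \textit{Theorem 1 of \cite{Se}}]\label{length}
Every connected reductive real algebraic group $G$ satisfies
$$l(G)=|\Phi^+|-|\Phi_0^+|+r(G)+r_{\R}(G')-r\big(C_G(S)'\big)+l\big(C_G(S)'\big).$$
When $G(\C)$ is simple, $l(G)$ is therefore as shown in Tables \ref{classical} and \ref{exceptional}.
\end{thm}

The right hand side is easily seen to be $l(P)+r_{\R}(G')$, the length of a longest chain that passes through $P$. The content of the theorem is that no other chain is longer. In \cite{Se} this is proved by induction, by bounding the length of each maximal connected subgroup in turn. That argument uses the Borel--Tits theorem, Komrakov's lists of maximal subgroups \cite{K} with some corrections, tables of irreducible representations of small degree, and the lengths computed in \cite{BLS} and \cite{BLS1}.

Our proof of the formula uses none of these. Besides basic structure theory, it needs only Borel's fixed point theorem and the representation theory of $\mathfrak{sl}_2$, and it involves no reduction to simple groups. The lengths of the compact simple groups \cite{BLS1} enter only afterwards, when the formula is evaluated to produce the tables.

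Several ingredients come from earlier work. The lower bound is obtained as in \cite{Se}. Counting the steps of a chain by means of intersections and sums is the usual way to prove that length is additive, and goes back at least to Lemma 2.1 of \cite{CST}. Borel's fixed point theorem has often been used to put an extremal subspace of a Lie algebra into good position; see \cite{DKK} for nilpotent subspaces and \cite{BC} for abelian subalgebras. Lemma \ref{sum} is closely related to the known description of connected cocompact subgroups of semisimple Lie groups \cite{W}. What appears to be new is to apply the fixed point theorem to a whole chain at once, and then to run the additivity argument with a minimal parabolic subalgebra in place of an ideal.

In the tables, $b(G):=|\Phi^+|+r(G)$ is the dimension of a Borel subgroup of $G(\C)$. A subscript $c$ denotes the compact form, and the non-compact exceptional groups carry Cartan's labels.

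\begin{table}[!htb]\centering\small
\caption{Lengths of the classical groups (here $p\geq q\geq 0$)}\label{classical}
\vspace{2mm}
\makebox[\textwidth]{\begin{tabular}{|l|c|c|c|c|}\hline
$G$ & $b(G)$ & $r_{\R}(G)$ & $C_G(S)'$ & $l(G)$\\ \hline\hline
$\SL_{n+1}(\R)$, $n\geq1$ & $\frac n2(n+3)$ & $n$ & $1$ & $\frac n2(n+5)$\\ \hline
$\SL_n(\mathbb H)$, $n\geq2$ & $2n^2+n-1$ & $n-1$ & $\SU(2)^n$ & $2(n^2+n-1)$\\ \hline
$\SU(p,q)$, $p+q\geq2$ & $\binom{p+q+1}{2}-1$ & $q$ & $\SU(p-q)$ & $2(pq+p-1)+\delta_{pq}$\\ \hline
$\SO(p,q)$, $p+q\geq5$ & $\lfloor (p+q)^2/4\rfloor$ & $q$ & $\SO(p-q)'$ & $pq+p-1+\lfloor\frac{p-q}4\rfloor+\delta_{pq}$\\ \hline
$\SO^*(2k)$, $k\geq4$ & $k^2$ & $\lfloor k/2\rfloor$ & $\SU(2)^{\lfloor k/2\rfloor}$ & $k^2+\lfloor k/2\rfloor$\\ \hline
$\Sp_{2n}(\R)$, $n\geq2$ & $n(n+1)$ & $n$ & $1$ & $n(n+2)$\\ \hline
$\Sp(p,q)$, $p\geq1$ & $(p+q)(p+q+1)$ & $q$ & $\SU(2)^q\times\Sp(p-q)$ & $4pq+3p-1+\delta_{pq}$\\ \hline
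\end{tabular}}
\end{table}

\begin{table}[!htb]\centering\small
\caption{Lengths of the exceptional groups}\label{exceptional}
\vspace{2mm}
\makebox[\textwidth]{\begin{tabular}[t]{|c|c|c|c|c|}\hline
$G$ & $b(G)$ & $r_{\R}(G)$ & $C_G(S)'$ & $l(G)$\\ \hline\hline
$GI$ & 8 & 2 & $1$ & 10\\
$(G_2)_c$ & 8 & 0 & $(G_2)_c$ & 5\\ \hline
$FI$ & 28 & 4 & $1$ & 32\\
$FII$ & 28 & 1 & $(B_3)_c$ & 24\\
$(F_4)_c$ & 28 & 0 & $(F_4)_c$ & 11\\ \hline
$EI$ & 42 & 6 & $1$ & 48\\
$EII$ & 42 & 4 & $1$ & 46\\
$EIII$ & 42 & 2 & $(A_3)_c$ & 41\\
$EIV$ & 42 & 2 & $(D_4)_c$ & 37\\
$(E_6)_c$ & 42 & 0 & $(E_6)_c$ & 13\\ \hline
\end{tabular}\quad
\begin{tabular}[t]{|c|c|c|c|c|}\hline
$G$ & $b(G)$ & $r_{\R}(G)$ & $C_G(S)'$ & $l(G)$\\ \hline\hline
$EV$ & 70 & 7 & $1$ & 77\\
$EVI$ & 70 & 4 & $(A_1)_c^3$ & 74\\
$EVII$ & 70 & 3 & $(D_4)_c$ & 66\\
$(E_7)_c$ & 70 & 0 & $(E_7)_c$ & 17\\ \hline
$EVIII$ & 128 & 8 & $1$ & 136\\
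$EIX$ & 128 & 4 & $(D_4)_c$ & 125\\
$(E_8)_c$ & 128 & 0 & $(E_8)_c$ & 20\\ \hline
\end{tabular}}
\end{table}

\section{Preliminaries}

In \S\ref{structure} we quote three textbook results. In \S\ref{prelimlength} we show that length can be computed in the Lie algebra. The real Lie algebra of a group $G,H,P,S,U,\dots$ is denoted by $\fg,\fh,\fp,\fs,\fu,\dots$.

\subsection{Real algebraic groups}\label{structure}

Let $\Sigma\subset\fs^*$ be the set of restricted roots, that is, the non-zero weights of $S$ on $\fg$. Write $\fg_\alpha$ for the weight space of weight $\alpha$. The choice of $P$ determines a positive system $\Sigma^+$ with
$$\fu=\bigoplus_{\alpha\in\Sigma^+}\fg_\alpha,\qquad \fp=\fg_0\oplus\fu,\qquad \fg=\fp\oplus\bigoplus_{\alpha\in\Sigma^+}\fg_{-\alpha}.$$

\begin{Proposition}[\textit{Proposition 7.76 of \cite{Kn} and \S\S21.11--21.12 of \cite{B}}]\label{parabolics}
The subalgebras of $\fg$ that contain $\fp$ form a poset isomorphic to the poset of all subsets of the set of simple restricted roots. There are $r_{\R}(G')$ simple restricted roots, so a longest chain of subalgebras from $\fg$ to $\fp$ has $r_{\R}(G')$ steps.
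\end{Proposition}

\begin{Proposition}[\textit{Proposition 6.52 of \cite{Kn}, applied to $[\fg,\fg]$}]\label{triple}
Let $\alpha\in\Sigma$ and $0\neq f\in\fg_{-\alpha}$. Then there exists $e\in\fg_\alpha$ such that $h:=[e,f]$ lies in $\fs$ and $\alpha(h)=2$. Thus $(e,h,f)$ is an $\mathfrak{sl}_2$-triple.
\end{Proposition}

A connected soluble real algebraic group is \textit{$\R$-split} if it has a subnormal series of real subgroups whose factors are $\R$-isomorphic to $\mathbb G_a$ or $\mathbb G_m$. Unipotent groups are split in characteristic zero, so the subgroup $Q:=S\ltimes U$ of $P$ is $\R$-split.

\begin{Theorem}[\textbf{Borel, Rosenlicht}, \textit{Proposition 15.2 of \cite{B}}]\label{fixedpoint}
Suppose that an $\R$-split connected soluble group acts on a projective variety $X$, and that $X$ and the action are defined over $\R$. If $X(\R)$ is non-empty then it contains a fixed point.
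\end{Theorem}

\subsection{Length}\label{prelimlength}

For a finite-dimensional real Lie algebra $\fh$, let $l(\fh)$ be the largest number of steps in a strictly decreasing chain of subalgebras from $\fh$ to $0$. All subalgebras are allowed, whether or not they are algebraic.

\begin{Lemma}\label{count}
Let $A$, $B$ and $C$ be subspaces of a finite-dimensional vector space, with $A\subsetneq B$. Then $A\cap C\neq B\cap C$ or $A+C\neq B+C$.
\end{Lemma}
\begin{proof}
We have $\dim A=\dim(A\cap C)+\dim(A+C)-\dim C$, and likewise for $B$.
\end{proof}

\begin{Corollary}[\textit{additivity}]\label{additive}
If $\fn$ is an ideal of $\fh$ then $l(\fh)=l(\fn)+l(\fh/\fn)$. If $\fh$ is soluble then $l(\fh)=\dim\fh$.
\end{Corollary}
\begin{proof}
Lemma \ref{count} with $C=\fn$ gives $l(\fh)\leq l(\fn)+l(\fh/\fn)$, and a chain through $\fn$ attains this bound. The second claim is clear for abelian $\fh$, and follows in general from the derived series.
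\end{proof}

\begin{Lemma}\label{lie}
Let $H$ be any connected real algebraic group. Then $l(H)=l(\fh)$.
\end{Lemma}
\begin{proof}
Dimensions decrease strictly along a chain of connected subgroups, so $l(H)\leq l(\fh)$. We prove the reverse inequality by induction on $\dim H$, which we may take to be at least $2$. If $H$ has a connected normal real subgroup $N\neq 1,H$, then Corollary \ref{additive} and induction give $l(\fh)=l(N)+l(H/N)\leq l(H)$.

Suppose that there is no such $N$. Considering the radical and the derived subgroup, we see that $H$ is semisimple or commutative. A commutative $H$ is the product of a vector group and a torus, and so has a real subgroup of dimension $1$. (For a torus, take an eigenvector of complex conjugation on the cocharacter lattice.) Hence $H$ is semisimple, and the absence of $N$ means that $\fh$ is simple.

Choose a maximal subalgebra $\fm$ of $\fh$ with $l(\fm)=l(\fh)-1$. It is non-zero, so it is not an ideal, and by maximality it is its own normaliser. Thus $\fm$ is the Lie algebra of the proper real subgroup $M=N_H(\fm)^\circ$. By induction, $l(\fh)=l(M)+1\leq l(H)$.
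\end{proof}

The next result is needed only for the tables. It is stated in \cite{BLS1} for chains of closed connected subgroups of a Lie group. That notion of length lies between $l(H)$ and $l(\fh)$, so it agrees with ours by Lemma \ref{lie}.

\begin{Theorem}[\textit{Theorem 1 of \cite{BLS1}}]\label{compact}
For $m\geq1$ we have $l(\SU(m))=2m-2$, $l(\Sp(m))=3m-1$ and $l(\SO(m))=m+\lfloor m/4\rfloor-1$. The compact groups of types $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$ have lengths $5$, $11$, $13$, $17$ and $20$ respectively.
\end{Theorem}

The small values of $m$ that are omitted in \cite{BLS1} are either trivial or follow from additivity and the usual isogenies in low rank.

\section{Proof of Theorem \ref{length}}

We wish to count the steps of a chain of subalgebras $(\fh_i)$ of $\fg$ using the two chains $(\fh_i\cap\fp)$ and $(\fh_i+\fp)$. The obstacle is that $\fh_i+\fp$ need not be a subalgebra. The following two lemmas remove it. Recall that $Q=S\ltimes U$, which acts on $\fg$ by the adjoint action.

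\begin{Lemma}\label{stable}
There is a chain of subalgebras $\fg=\fh_0>\fh_1>\dots>\fh_t=0$ with $t=l(\fg)$ in which every term is $Q$-stable.
\end{Lemma}
\begin{proof}
Let $d_0>\dots>d_t$ be the dimensions of the terms of some longest chain. Let $X$ be the set of flags $V_0\supset\dots\supset V_t$ in $\fg\otimes\C$ such that each $V_i$ is a complex subalgebra of dimension $d_i$. A subspace with basis $v_1,\dots,v_d$ is a subalgebra if and only if
$$[v_j,v_k]\wedge v_1\wedge\dots\wedge v_d=0\quad\text{for all } j,k.$$
So $X$ is a closed subvariety of a flag variety, and it is defined over $\R$, as is the action of $Q$ on it. The points of $X(\R)$ correspond to the chains of subalgebras of $\fg$ with dimensions $d_0,\dots,d_t$. In particular $X(\R)$ is non-empty. By Theorem \ref{fixedpoint} it contains a point fixed by $Q$.
\end{proof}

\begin{Lemma}\label{sum}
If $\fh$ is a $Q$-stable subalgebra of $\fg$, then $\fh+\fp$ is a subalgebra of $\fg$.
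\end{Lemma}
\begin{proof}
We must show that $[\fp,\fh]\subseteq\fh+\fp$. Since $\fh$ is $Q$-stable, it satisfies $[\fu,\fh]\subseteq\fh$ and is spanned by weight vectors of $S$. So it suffices to show that $[\fg_0,f]\subseteq\fh+\fp$ for each weight vector $f\in\fh$. This is clear if $f\in\fp$.

Otherwise $0\neq f\in\fg_{-\alpha}$ for some $\alpha\in\Sigma^+$. The triple $(e,h,f)$ of Proposition \ref{triple} acts on $\bigoplus_{j\in\Z}\fg_{j\alpha}$, and $h$ acts on $\fg_{j\alpha}$ as the scalar $2j$. In any finite-dimensional $\mathfrak{sl}_2$-module, $f^2$ maps the $2$-eigenspace of $h$ onto the $(-2)$-eigenspace. As $\fg_\alpha\subseteq\fu$ and $f\in\fh$, we obtain
\[ [\fg_0,f]\subseteq\fg_{-\alpha}=[f,[f,\fg_\alpha]]\subseteq[f,\fh]\subseteq\fh.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{length}]
Take a chain $(\fh_i)$ as in Lemma \ref{stable}, and consider
$$\fp=\fh_0\cap\fp\supseteq\dots\supseteq\fh_t\cap\fp=0\qquad\text{and}\qquad\fg=\fh_0+\fp\supseteq\dots\supseteq\fh_t+\fp=\fp.$$
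The first chain consists of subalgebras of $\fp$, so at most $l(\fp)$ of its inclusions are strict. The second consists of subalgebras by Lemma \ref{sum}, so at most $r_{\R}(G')$ of its inclusions are strict by Proposition \ref{parabolics}. By Lemma \ref{count}, each of the $t$ steps is strict in at least one of the two chains. Hence $l(\fg)\leq l(\fp)+r_{\R}(G')$. A chain through $\fp$ attains this bound, again by Proposition \ref{parabolics}. Using Lemma \ref{lie} we conclude that
\begin{equation}\label{main}
l(G)=l(\fg)=l(\fp)+r_{\R}(G').
\end{equation}

Write $D=C_G(S)'$. The radical $R(P)$ of $P$ is the product of $U$, which has dimension $|\Phi^+|-|\Phi_0^+|$, and the connected centre of $C_G(S)$, which has dimension $r(G)-r(D)$. The quotient $P/R(P)$ is isogenous to $D$. So Corollary \ref{additive} and Lemma \ref{lie} give
$$l(\fp)=|\Phi^+|-|\Phi_0^+|+r(G)-r(D)+l(D).$$
Substituting this into (\ref{main}) proves the formula.

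It remains to evaluate the formula when $G(\C)$ is simple. It then reads
$$l(G)=b(G)+r_{\R}(G)-\epsilon(D),\qquad\text{where }\epsilon(D):=b(D)-l(D).$$
The columns $r_{\R}(G)$ and $C_G(S)'$ of the tables are standard data (see Table II of \cite{T}). The quantity $\epsilon$ is additive over simple factors, and for $m\geq1$ Theorem \ref{compact} gives
$$\epsilon(\SU(m))=\tfrac12(m-1)(m-2),\qquad \epsilon(\Sp(m))=(m-1)^2,$$
$$\epsilon(\SO(m)')=\lfloor m^2/4\rfloor-m-\lfloor m/4\rfloor+1.$$
At $m=0$ each of these expressions equals $1$ whereas the true value is $0$, which accounts for the terms $\delta_{pq}$. For the compact groups of types $A_1$, $A_3$, $B_3$ and $D_4$ we get $\epsilon=0$, $3$, $5$ and $7$ respectively. Substitution now gives the last column of Tables \ref{classical} and \ref{exceptional}, apart from the compact exceptional rows, which are read directly from Theorem \ref{compact}.
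\end{proof}

\end{document}
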